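\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fe{{\mathfrak e}}
\newcommand\ff{{\mathfrak f}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\sH{{\mathsf H}}
\newcommand\sT{{\mathsf T}}
\newcommand\sB{{\mathsf B}}
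\newcommand\sF{{\mathsf F}}
\newcommand\sK{{\mathsf K}}
\newcommand\sN{{\mathsf N}}
\newcommand\sP{{\mathsf P}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\av}{av}

\begin{document}
\title{Large deviations from Euler equations for classical and quantum disordered harmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the elongation, momentum and energy of a disordered harmonic chain in the hyperbolic scaling, starting from a local Gibbs state. It holds for almost every realization of the masses, and for every non-degenerate mass law with compact support in $(0,\infty)$. For the classical chain it holds in the space of paths. For the quantum chain it holds for every linear combination of the fields at finitely many times. The solution of Euler equations is the only zero of the action, which upgrades the second moment limit of Hannani and Huveneers to exponential bounds with exact rates. The action is also finite on paths that violate Euler equations: exceptional modes can carry a macroscopic energy at any speed up to the speed of sound. At a fixed time the rate function is explicit and displays a condensation transition.
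\end{abstract}

\section{Introduction and results}

A hydrodynamic limit identifies the typical macroscopic evolution of a large system. Macroscopic fluctuation theories \cite{BDGJL,DPSY} predict more. Every other evolution should have a probability that is exponentially small in the system size, with a rate given by an action that the typical evolution minimizes. We establish this for the disordered harmonic chain, whose dynamics is Hamiltonian and has no noise, and we compute the action.

Bernardin, Huveneers and Olla \cite{BHO} derived Euler equations for this chain on average over a local Gibbs state, and Hannani \cite{H} treated the quantum chain. Hannani and Huveneers \cite{HH} then proved that the second moment of the fluctuations vanishes in both set-ups. They left open the exponential bounds and the action functional. These three works use localization estimates, and assume for this purpose that the masses have a smooth density.

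\paragraph{Model.}
The energy of the chain is $\sum_{x=1}^n e_x$, with $e_x=\frac12(p_x^2/m_x+r_x^2)$ and $r_0=r_n=0$. The Hamilton or Heisenberg equations read
\begin{equation}\label{motion}
\dot r_x=\frac{p_{x+1}}{m_{x+1}}-\frac{p_x}{m_x}\quad(1\le x<n),\qquad \dot p_x=r_x-r_{x-1}\quad(1\le x\le n).
\end{equation}
The masses $(m_x)_{x\ge1}$ are i.i.d., take values in $[m_-,m_+]\subset(0,\infty)$, and are not deterministic. We assume nothing else, so binary mixtures are allowed. We write $\bP,\bE$ for their law and expectation, $\bar m=\bE m_x$, and $c=\bar m^{-1/2}$ for the speed of sound. ``Almost surely'' always refers to $\bP$.

\paragraph{Initial states.}
The chain starts from a local Gibbs state, with continuous profiles of elongation $\bar r$, momentum $\bar p$ and inverse temperature $\beta>0$ on $[0,1]$. See \eqref{An} and Section~\ref{sec:Qmodel}.

\paragraph{Outline of the results.}
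When space and time are rescaled by $n$, the typical fields solve Euler equations
\begin{equation}\label{euler}
\partial_t\fr=\frac1{\bar m}\partial_y\fp,\qquad \partial_t\fp=\partial_y\fr,\qquad \partial_t\fe=\frac1{\bar m}\partial_y(\fr\fp),\qquad \fr(0,t)=\fr(1,t)=0 .
\end{equation}
Theorems~\ref{thmC} and~\ref{thmQ} give the large deviations from this behavior. On a path of finite action, $(\fr,\fp)$ solves the first two equations and
\[
\fe(t)=\frac{\fp^2(t)}{2\bar m}+\frac{\fr^2(t)}2+\theta+\eps(t).
\]
Here $\theta$ is a frozen thermal profile. The positive measure $\eps(t)$ is a condensate, whose cost is $\int\beta\,d\eps(0)$. The possible condensates are the superpositions of wave energies in \emph{arbitrary} static media with propagation speed at most $c$. The reason is that a single sample of the chain imitates each of these media at a suitable frequency.

The ballistic theory of \cite{DPSY}, applied to the three fields in \eqref{euler}, would transport the initial fluctuations by Euler equations, and thus give $\eps=0$. Taking limits of such paths does not repair this. Indeed, all of them satisfy $\partial_t(\partial_t^2-c^2\partial_y^2)\fe=0$, while a lump of energy that moves at speed $c/2$ has finite action.

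At a fixed time $t$ the condensate can be eliminated (Corollary~\ref{corfixed}). Let
\begin{equation}\label{betat}
\beta_t(y)=\min\{\beta(y'):\ y'\in[0,1],\ |y-y'|\le ct\}.
\end{equation}
For the classical chain, a non-mechanical energy density $\theta$ at the point $y$ costs
\begin{equation}\label{explicit}
\Phi_t(y,\theta)=\begin{cases}\beta\theta-1-\log(\beta\theta)&\text{if }(\beta-\beta_t)\theta\le1,\\ \beta_t\theta+\log(1-\beta_t/\beta)&\text{otherwise.}\end{cases}
\end{equation}
Thus a large excess of energy is imported from the hottest point within the sound cone, although the typical temperature profile does not move.

We have no closed formula for the set of condensates as whole paths. In the quantum case the fields do not commute, and our statement concerns the spectral distribution of each observable, as in \cite{HH}.

\paragraph{Remarks on the proofs.}
The logarithmic Laplace transform of a Gaussian quadratic form is finite or not according to its extreme eigenvalues, which create affine pieces in the rate function \cite{BGR,BD}; see \cite{LLS} for ideal quantum gases. We must therefore control all initial data of energy $O(n)$, and not only typical ones. This is done in Theorem~\ref{thmlimits}.

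In a frequency window of width $1/n$, the chain is close to a canonical system \cite{Rem}. This point of view is familiar from the critical scaling limits of random Schr\"odinger operators \cite{KVV,DL}. We show that the speed of this system is at most $c$, and that it vanishes away from zero frequency. The only input from localization theory is Furstenberg's theorem.

For the converse, we tilt the masses so that they form a Bragg grating at a frequency slightly below $n^{-1/2}$. The average of the likelihood ratios over this frequency is close to one, an argument borrowed from hypothesis testing \cite{IS}. Hence a typical sample already contains the grating.

\paragraph{Plan of the paper.}
Section~\ref{sec:C} treats the classical chain and contains all the estimates on the dynamics. Section~\ref{sec:Q} treats the quantum chain.

\section{Classical case}\label{sec:C}

\subsection{Model and Results}\label{sec:Cmodel}

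The local Gibbs state $\rho_n$ has a density proportional to $e^{-\cA_n}$ on $\bR^{2n-1}$, where
\begin{equation}\label{An}
\cA_n=\frac12\sum_{x=1}^n\frac{\beta(x/n)}{m_x}\Big(p_x-\frac{m_x}{\bar m}\bar p(x/n)\Big)^2+\frac12\sum_{x=1}^{n-1}\beta(x/n)\big(r_x-\bar r(x/n)\big)^2 .
\end{equation}
Fix $T>0$, and write $\la f,\mu\ra=\int f\,d\mu$. Let $\cX$ be the space of weakly continuous paths $X=(\fr,\fp,\fe)$, indexed by $t\in[0,T]$, of triples of signed measures on $[0,1]$. Its topology is that of uniform convergence in $t$ of $\la f,X(t)\ra$, for each continuous $f$. Sets of bounded total variation are metrizable. The empirical path is
\[
X_n(t)=\frac1n\sum_{x=1}^n\big(r_x(nt),p_x(nt),e_x(nt)\big)\,\delta_{x/n}.
\]
We write $X+\eps$ for $(\fr,\fp,\fe+\eps)$. A \emph{test functional} is a finite sum
\begin{equation}\label{test}
Q(X)=\sum_j\big(\la f_j,\fr(t_j)\ra+\la g_j,\fp(t_j)\ra+\la h_j,\fe(t_j)\ra\big),\qquad f_j,g_j,h_j\in C([0,1]).
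\end{equation}

Let $\cU$ be the space of real pairs $u=(\fr,\fp)$ with $\|u\|^2=\int(\fr^2+\fp^2/\bar m)<\infty$. The first two equations in \eqref{euler} define a unitary group $u\mapsto u(t)$ on $\cU$. We set
\[
\eps^u(t)=\Big(\frac{\fr^2(y,t)}2+\frac{\fp^2(y,t)}{2\bar m}\Big)dy,\qquad X^u=(u(\cdot),\eps^u),\qquad \bar u=(\bar r,\bar p).
\]

A \emph{medium of speed at most $c'$} is a bounded measurable function $\sH$ on $[0,1]$, with values in the real positive definite $2\times2$ matrices, such that $\det\sH\ge c'^{-2}$. Its waves $w(y,t)\in\bC^2$ solve
\begin{equation}\label{medium}
\sH(y)\partial_tw=iJ\partial_yw,\qquad w_2(0,t)=w_2(1,t)=0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Precisely, $w(t)=e^{it\cD}w(0)$, where $\cD=\sH^{-1}J\partial_y$ is self-adjoint with compact resolvent on $L^2(\sH\,dy)$. Diagonal media give the acoustic equations with variable density and stiffness. In particular, $\sH=\diag(\bar m,1)$ and $w=(\fp/\bar m,-i\fr)$ give the flow $u(t)$. The \emph{energy path} of a wave is $t\mapsto\frac12w^*\sH w\,dy$.

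Let $\cK_{c'}$ be the closure of the set of finite sums of energy paths, in possibly different media of speed at most $c'$, and let $\cK=\cK_c$. This convex cone contains every $\eps^u$. It also contains every constant positive path: take $w=(1,0)$ and a diagonal $\sH$, and pass to the closure.

The thermal energy per site at inverse temperature $b$ is $\ff(b)=1/b$. With $\Psi$ a primitive of $-\ff$, let
\begin{equation}\label{Phi}
\Phi(b,\theta)=\sup_{b'>0}\big\{(b-b')\theta-\Psi(b')+\Psi(b)\big\}.
\end{equation}
Here this equals $b\theta-1-\log(b\theta)$; the general form will serve in Section~\ref{sec:Q}. For $u\in\cU$, $0\le\theta\in L^1$ and $\eps\in\cK$, define
\begin{gather}
\cA(u,\theta,\eps)=\cA_{\rm m}(u)+\int_0^1\Phi(\beta,\theta)\,dy+\la\beta,\eps(0)\ra,\qquad \cA_{\rm m}(u)=\la\beta,\eps^{u-\bar u}(0)\ra,\notag\\
I(X)=\inf\{\cA(u,\theta,\eps):\ X=X^u+\theta\,dy+\eps\},\qquad \inf\emptyset=\infty.\label{I}
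\end{gather}
Finally, $X^*=X^{\bar u}+\ff(\beta)\,dy$ is the solution of \eqref{euler} with the local equilibrium data.

\begin{theorem}\label{thmC}
The function $I$ is convex, has compact level sets, and vanishes only at $X^*$. Almost surely, for all profiles and all Borel sets $G\subset\cX$,
\[
-\inf_{G^\circ}I\le\liminf_{n\to\infty}\frac1n\log\rho_n(X_n\in G)\le\limsup_{n\to\infty}\frac1n\log\rho_n(X_n\in G)\le-\inf_{\overline G}I .
\]
\end{theorem}

The first consequence contains \cite[Theorem 2.1]{HH}.

\begin{corollary}\label{corconc}
For continuous $f$ and $\delta>0$ there is a non-random $\kappa>0$ such that, almost surely for $n$ large,
\[
\rho_n\Big(\sup_{t\le T}|\la f,X_n(t)-X^*(t)\ra|\ge\delta\Big)\le e^{-\kappa n}.
\]
All moments of this supremum tend to zero.
\end{corollary}

\begin{corollary}\label{corfixed}
The rate function $I_t(u,\fe)=\inf\{I(X):X(t)=(u,\fe)\}$ of $X_n(t)$ is infinite unless $u\in\cU$ and $\fe=\eps^u(0)+\theta\,dy+\theta_s$, with $\theta\ge0$ and $\theta_s\ge0$ singular. In that case
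\[
I_t(u,\fe)=\cA_{\rm m}(u(-t))+\int_0^1\Phi_t(y,\theta(y))\,dy+\la\beta_t,\theta_s\ra,
\]
where $\Phi_t(y,\theta)=\min_{0\le\theta'\le\theta}\{\Phi(\beta(y),\theta')+\beta_t(y)(\theta-\theta')\}$.
\end{corollary}

Evaluating the minimum gives \eqref{explicit}. These results rest on a description of all macroscopic limits of the dynamics. Let $z\in\bR^{2n-1}$ have coordinates $p_x/\sqrt{m_x}$ and $r_x$, so that the energy is $|z|^2/2$. Write $X_n[z]$ for the empirical path started from $z$.

\begin{theorem}\label{thmlimits}
Almost surely the following holds.
\begin{enumerate}
\item[(i)] If $|z_n|^2=O(n)$, the sequence $X_n[z_n]$ is relatively compact, and each limit point equals $X^u+\eps$ for some $u\in\cU$ and $\eps\in\cK$.
\item[(ii)] For all $u\in\cU$ and $\eps\in\cK$, there are $z_n$ such that $X_n[z_n]\to X^u+\eps$.
\end{enumerate}
\end{theorem}

\subsection{Solution to the equation of motion}

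We write \eqref{motion} as $z(t)=e^{it\Omega}z$, with $\Omega$ Hermitian and purely imaginary, and we allow complex data $\psi$. In the variables $p_x=m_xv_x$ and $r_x=is_x$, we have $|\psi|^2=\sum_x(m_x|v_x|^2+|s_x|^2)$ and
\[
(\Omega\psi)^v_x=\frac{s_x-s_{x-1}}{m_x},\qquad(\Omega\psi)^s_x=v_x-v_{x+1},\qquad s_0=s_n=0 .
\]
A function $f$ on $[0,1]$ acts on both coordinates of the site $x$ by multiplication by $f(x/n)$. Then $\|\Omega\|\le C$ and
\begin{equation}\label{comm}
\|[\Omega,f]\|\le C\max_x|f(\tfrac{x+1}n)-f(\tfrac xn)| .
\end{equation}
The energy path $\eps_n[\psi]$ is defined by $\la f,\eps_n[\psi](t)\ra=\frac1{2n}\la\psi(nt),f\psi(nt)\ra$.

On positive paths of bounded mass, the topology is given by the norm
\[
\|\eps\|_*=\sup\{|\la f,\eps(t)\ra|:\ t\le T,\ \|f\|_\infty+\mathrm{Lip}f\le1\}.
\]
By \eqref{comm}, the paths $\eps_n[\psi]$ with $|\psi|^2=O(n)$ are uniformly Lipschitz in time against such $f$. For a wave \eqref{medium}, we have $\partial_t(w^*\sH w)=\partial_y(w^*iJw)$ and $|w^*iJw|\le c'w^*\sH w$, and the flux vanishes at the boundary. Hence every $\eps\in\cK_{c'}$ has a constant mass $|\eps|$ and satisfies, for smooth $f(y,\tau)$ and $t'\le t$,
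\begin{equation}\label{speed}
\la f(t),\eps(t)\ra-\la f(t'),\eps(t')\ra\le\int_{t'}^t\la\partial_\tau f+c'|\partial_yf|,\eps(\tau)\ra\,d\tau .
\end{equation}
By the Arzel\`a--Ascoli theorem, the sets $\{\eps\in\cK:|\eps|\le C\}$ are compact.

For $\omega\in\bR$, define the transfer matrices by $\sT_0=1$ and
\begin{equation}\label{transfer}
\sT_x=\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\omega m_x&1\end{pmatrix}\sT_{x-1}.
\end{equation}
Let $\ba_{x+1}$ and $\bb_x$ be the two rows of $\sT_x$, regarded as column vectors, and let
\[
\sH_x=m_x\ba_x\ba_x^{\top}+\bb_x\bb_x^{\top}.
\]
With a dot denoting the bilinear product,
\[
\bb_x=\bb_{x-1}+\omega m_x\ba_x,\qquad\ba_{x+1}=\ba_x-\omega\bb_x,\qquad\ba_x\cdot J\bb_x=1 .
\]
Given $\zeta_0,\dots,\zeta_n\in\bC^2$, put $v_x=\ba_x\cdot\zeta_{x-1}$ and $s_x=\bb_x\cdot\zeta_x$, and write $J(\zeta_x-\zeta_{x-1})=\alpha\ba_x+\alpha'\bb_x$. These relations give $s_x-s_{x-1}=\omega m_xv_x+\alpha$ and $v_x-v_{x+1}=\omega s_x+\alpha'$. Therefore, provided that $s_0=s_n=0$, the equation $n(\Omega-\omega)\psi=\chi$ is equivalent to
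\begin{equation}\label{gauge}
J(\zeta_x-\zeta_{x-1})=\frac1n\big(m_x\chi^v_x\ba_x+\chi^s_x\bb_x\big),\qquad1\le x\le n .
\end{equation}
The number $\chi_n^s$ only affects the auxiliary variable $v_{n+1}$. Every $\psi$ arises in this way, with $v_{n+1}=v_n$, $\chi^s_n=0$ and $\zeta_x[\psi]=\sT_x^{-1}(v_{x+1},s_x)^{\top}$.

We say that a bounded sequence $(\omega_n)$ \emph{realizes} a medium $\sH$ if, at $\omega=\omega_n$,
\begin{equation}\label{realize}
\max_{x\le n}\|\sT_x\|=O(1),\qquad(\sT_n)_{21}\to0,\qquad\frac1n\sum_{x\le ny}\sH_x\to\int_0^y\sH\quad\text{for all }y .
\end{equation}
For continuous $w$, let then $\iota_nw$ be the vector with $v_x=\ba_x\cdot w(x/n)$ and, for $x<n$, $s_x=\bb_x\cdot w(x/n)$. For continuous $f,w,\tilde w$ we have
\begin{equation}\label{isom}
\frac1n\la\iota_nw,f\iota_n\tilde w\ra\to\int_0^1f\,w^*\sH\tilde w\,dy .
\end{equation}

\begin{lemma}\label{lemrealize}
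Let $(\omega_n)$ realize $\sH$, and let $w$ be a finite combination of eigenfunctions of $\cD$. Then $\iota_nw=\psi_n+o(\sqrt n)$ with $|(\Omega-\omega_n)\psi_n|=O(n^{-1/2})$, and uniformly for $|t|\le T$,
\[
e^{int(\Omega-\omega_n)}\iota_nw=\iota_ne^{it\cD}w+o(\sqrt n).
\]
\end{lemma}

\begin{proof}
We may assume that $Jw'=\lambda\sH w$. For $\eta\in\bC^2$ let
\[
\zeta_x=w(0)+\frac1nJ^{-1}\sum_{x'\le x}\sH_{x'}\big(\lambda w(x'/n)+\eta\big).
\]
If $\eta=0$, then $\zeta_x-w(x/n)\to0$ uniformly, by \eqref{realize}. Moreover $\bb_n\cdot w(1)=(\sT_n)_{21}w_1(1)\to0$, $|\bb_n|\ge1/C$, and $\int_0^1\sH$ is invertible. We can thus choose $\eta=o(1)$ such that $\bb_n\cdot\zeta_n=0$. Also $\bb_0\cdot\zeta_0=w_2(0)=0$. By \eqref{gauge}, the corresponding vector $\psi_n$ satisfies $\psi_n=\iota_nw+o(1)$ and $n(\Omega-\omega_n)\psi_n=\lambda\psi_n+o(1)$, uniformly in the coordinates. Duhamel's formula concludes the proof.
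\end{proof}

By the law of large numbers, $\omega_n=0$ almost surely realizes $\diag(\bar m,1)$. In this case we write $\iota_nu$ for the real vector with $r_x=\fr(x/n)$ and $p_x=m_x\fp(x/n)/\bar m$.

\subsection{The speed of the energy}

\begin{proposition}\label{propupper}
Almost surely the following holds.
\begin{enumerate}
\item[(a)] $\sup_{|\psi|^2\le n}\dist_*(\eps_n[\psi],\cK)\to0$.
\item[(b)] For continuous $f$ and $t\in[0,T]$, the matrix $D=e^{-int\Omega}fe^{int\Omega}-f$ satisfies $\|\Omega D\|\to0$ and $\|D\|_{\rm HS}^2=o(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove a claim on narrow frequency windows. Fix $\Lambda$. Along a subsequence, let $\omega_n\to\omega_*$ be eigenvalues of $\Omega$. Let $\psi_n$ have spectral support within $2\Lambda/n$ of $\omega_n$, with $|\psi_n|^2\le n$. We claim that
\begin{equation}\label{claim}
\dist_*(\eps_n[\psi_n],\cK_{c'})\to0,
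\end{equation}
with $c'=c$ if $\omega_*=0$, and with any $c'>0$ if $\omega_*\ne0$.

\paragraph{Step 1: Blocks.}
For an interval of sites $B$, let $\sH_B=\sum_{x\in B}\sH_x$ and $d_B(\omega)=|B|^{-1}\sqrt{\det\sH_B}$. Since $\det\sT_x=1$, the number $d_B$ depends only on $\omega$ and on the masses in $B$. Also $\det\sH_B\ge\det\sH_x=m_x$ for $x\in B$. We have $d_{[1,\ell]}(0)\to1/c$ as $\ell\to\infty$.

For $\omega\ne0$ we have instead $d_{[1,\ell]}(\omega)\to\infty$ almost surely. To see this, let $A,A'$ be the one-step matrices in \eqref{transfer} for two distinct masses in the support of the law. Then $A'^{-1}A$ and $AA'^{-1}$ are non-trivial unipotent matrices, with fixed lines spanned by $(0,1)$ and $(-\omega,1)$. Each preserves only one probability measure on the projective line, the Dirac mass at its fixed line. Furstenberg's theorem \cite{F} states that a product of bounded i.i.d.\ matrices in $SL_2(\bR)$ with no common invariant probability measure on the projective line grows exponentially. Finally, $\det\sH_{[1,\ell]}\ge\lambda_{\min}(\sH_1)\lambda_{\max}(\sH_\ell)\ge\|\sT_\ell\|^2/C$.

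Given a small $\eta>0$, we can therefore fix $\ell$ such that $\bE(1-c'd_{[1,\ell]}(\omega_*))_+\le\eta$. Divide the chain into blocks of length $\ell$, the last one having a length in $[\ell,2\ell)$. Set
\[
l_B=\frac{|B|}n\min\{1,c'd_B(\omega_n)\},\qquad L=\sum_Bl_B .
\]
For fixed $\ell$, the functions $(1-c'd_B(\omega))_+$ are equicontinuous in $(c',\omega)$. The law of large numbers thus holds for them locally uniformly and for all $\ell$, on a single event of probability one. Hence $1-2\eta\le L\le1$ for $n$ large.

Partition $[0,1]$ into consecutive intervals $I_B$ of lengths $l_B/L$. Each $I_B$ lies within $C\eta+o(1)$ of $B/n$. Define the medium $\sH=\sH_B/(n|I_B|)$ on $I_B$, at the frequency $\omega_n$. It satisfies $\sqrt{\det\sH}\ge L/c'$. If $w(t)$ is a wave in $\sH$, then $w(Lt)$ is a wave in $\sH/L$, which has speed at most $c'$. By \eqref{speed}, the energy paths of $\sH$ with bounded mass lie within $C\eta$ of $\cK_{c'}$, where $C$ does not depend on $\ell$.

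\paragraph{Step 2: Comparison with the medium.}
For any $\psi$, let $w[\psi]$ be continuous, affine on each $I_B$, and equal at the endpoints to the corresponding values $\zeta_x[\psi]$. Clearly $w_2[\psi](0)=0$. For an eigenvector with eigenvalue $\omega_n$, the sequence $\zeta_x$ is a non-zero constant $(v_1,0)$, so $(\bb_n)_1=0$. For general $\psi$, the condition $s_n=0$ then gives $w_2[\psi](1)=0$. Thus $w[\psi]$ belongs to the domain of $\cD$.

Let $\Theta_B\zeta=(\ba_x\cdot\zeta,\bb_x\cdot\zeta)_{x\in B}$, so that $\Theta_B^*\Theta_B=\sH_B$ for the mass-weighted norm. Let $\chi=n(\Omega-\omega_n)\psi$, and denote restrictions to $B$ by a subscript. For $x\in B$, the entries of $\Theta_BJ\ba_x$ and $\Theta_BJ\bb_x$ are determinants of pairs of vectors among $(\ba_{x'},\bb_{x'})_{x'\in B}$. They depend only on $\omega_n$ and the masses in $B$, so they are bounded by a constant $C_\ell$. Hence \eqref{gauge} gives
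\begin{equation}\label{block}
|\Theta_Bw[\psi](y)-\psi_B|\le\frac{C_\ell}n|\chi_B|,\qquad y\in I_B .
\end{equation}
It also gives $\cD w[\psi]=\sH_B^{-1}\Theta_B^*\chi_B$ on $I_B$. In other words, $\Theta_B\cD w[\psi]$ is the orthogonal projection of $\chi_B$ on the range of $\Theta_B$. Applying \eqref{block} to $\chi$ and summing over $B$, we obtain
\[
\|\cD w[\psi]-w[\chi]\|^2_{L^2(\sH dy)}\le\frac{C_\ell}{n^3}\,|n(\Omega-\omega_n)\chi|^2 .
\]
For $\psi=e^{int(\Omega-\omega_n)}\psi_n$, the right-hand side is $O(n^{-2})$, and $\partial_tw[\psi]=iw[\chi]$. By Duhamel's formula, $w[\psi]$ stays within $O(1/n)$ of an exact wave in $\sH$. By \eqref{block}, the differences between $\int_{I_B}w[\psi]^*\sH w[\psi]$ and $|\psi_B|^2/n$ sum in absolute value to $O(1/n)$. So the upper limit in \eqref{claim} is at most $C\eta$, which proves the claim.

\paragraph{Step 3: Summing up.}
Take a real smooth $g$ supported in $[-1,1]$ with $\int g^2=1$. Let $\psi_\lambda=\Lambda^{-1/2}g((n\Omega-\lambda)/\Lambda)\psi$. Expanding in eigenvectors and using Plancherel's identity, we find
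\[
\int|\psi_\lambda|^2d\lambda=|\psi|^2,\qquad\int\eps_n[\psi_\lambda](t)\,d\lambda=\int|\hat g(\tau)|^2\,\eps_n[\psi](t+\tau/\Lambda)\,d\tau .
\]
If $|\psi|^2\le n$, the last path is within $C/\Lambda$ of $\eps_n[\psi]$. Each non-zero $\psi_\lambda$ is supported within $2\Lambda/n$ of an eigenvalue, and the distance to a convex cone is sublinear. Hence \eqref{claim} and a subsequence argument give (a), on letting $n\to\infty$ and then $\Lambda\to\infty$.

For vectors with spectral support in $\{|\omega|\ge\eta\}$, the same argument applies to every $\cK_{c'}$. By \eqref{speed}, $\la\psi,D\psi\ra=o(|\psi|^2)$ uniformly over these vectors. Let $0\le\varphi\le1$ be continuous, zero on $[-\eta,\eta]$ and equal to one outside $[-2\eta,2\eta]$. We have shown that $\|\varphi(\Omega)D\varphi(\Omega)\|\to0$. Since $\|[\Omega,D]\|\to0$ by \eqref{comm}, also $\|\varphi(\Omega)^2D\|\to0$. Thus $\|\Omega D\|\le C\eta+o(1)$.

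By the min-max principle and comparison with equal masses, the $k$-th positive eigenvalue of $\Omega$ is at least $2m_+^{-1/2}\sin(\pi k/2n)$. The spectrum is symmetric, so $1-\varphi(\Omega)^2$ has rank at most $C\eta n+1$. Hence $\|D\|_{\rm HS}^2\le C\eta n+o(n)$. Letting $\eta\to0$ gives (b).
\end{proof}

\subsection{Exceptional frequencies}

\begin{proposition}\label{proplower}
Almost surely, for every medium $\sH$ of speed at most $c$ and every rational $\alpha\in(0,\frac12)$, there is a sequence $\omega_n\asymp n^{-1/2}(\log n)^{-\alpha}$ that realizes $\sH$.
\end{proposition}

\begin{proof}
By a change of units we take $\bar m=1$. Write $\xi_x=m_x-1$, $R(\phi)=e^{-\phi J}$ and $\omega(k)=2\sin(k/2)$. Averages are taken with respect to normalized Lebesgue measure and denoted by $\av$.

Let $S$ be a function of bounded variation on $[0,1]$, with values in the real symmetric traceless matrices, and let $G'=SG$, $G(0)=1$. Fix $\phi_0\in\bR$ and $\eta\in(0,1)$. For $N$ a power of $2$, let $\kappa=N^{-1/2}(\log N)^{-\alpha}$ and $\mathcal I=[\kappa,2\kappa]$. For $k\in\mathcal I$ consider the event
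\[
A_k=\Big\{\max_{x\le N}\|\sT_x(\omega(k))-R(kx)G(x/N)\|\le\eta\Big\}.
\]
Let $\cE_n=\{k\in\mathcal I:\dist(kn+\phi_0,\pi\bZ)\le\eta\}$. We first show that almost surely, for $N$ large,
\begin{equation}\label{goodk}
\text{for every }n\in(N/2,N]\text{ there is }k\in\cE_n\text{ such that }A_k\text{ occurs.}
\end{equation}

\paragraph{Step 1: Tilting the masses.}
Let $\omega=\omega(k)$. The one-step matrix for unit mass is $\cos k+J_k\sin k$, with $J_k^2=-1$ and $J_k=-J+O(k)$. It equals $P_kR(k)P_k^{-1}$, where $P_k=1+O(k)$ has columns $e_1$ and $J_ke_1$. By \eqref{transfer}, the matrices $Y_x=R(-kx)P_k^{-1}\sT_xP_k$ satisfy $Y_0=1$ and
\[
Y_x=(1+\omega\xi_x\sN_x)Y_{x-1},\qquad\sN_x=-\tfrac12J+\tfrac12\Sigma(k(x-1))+O(k),\qquad\Sigma(\phi)=\begin{pmatrix}\sin2\phi&\cos2\phi\\\cos2\phi&-\sin2\phi\end{pmatrix},
\]
with $\sN_x$ deterministic. Define
\[
\lambda^k_x=\frac{2\tr\big(S(x/N)\Sigma(k(x-1))\big)}{\Var(m_1)\,\omega N},\qquad L_k=\prod_{x=1}^N(1+\lambda^k_x\xi_x).
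\]
For $N$ large, $d\bP_k=L_k\,d\bP$ is a probability measure. Under it the masses are independent, and $\bE_k\xi_x=\Var(m_1)\lambda^k_x$.

The matrices $S_x=N\omega(\bE_k\xi_x)\sN_x$ are bounded. The mean over $\phi$ of $\tr(S\Sigma(\phi))\Sigma(\phi)$ is $S$. So $S_x-S(x/N)$ is $O(k)$ plus terms $e^{\pm2ikx}$ and $e^{\pm4ikx}$ with coefficients of bounded variation. Summation by parts gives
\[
\max_{x\le N}\Big\|\frac1N\sum_{x'\le x}\big(S_{x'}-S(x'/N)\big)\Big\|\le C\Big(k+\frac1{kN}\Big)\to0 .
\]
Let $\bar Y_x=(1+S_x/N)\bar Y_{x-1}$ with $\bar Y_0=1$. These matrices and their inverses are bounded, and their increments are $O(1/N)$. Another summation by parts and Gronwall's lemma give $\bar Y_x-G(x/N)\to0$, uniformly in $x$ and $k$.

Under $\bP_k$, the process $Z_x=\bar Y_x^{-1}Y_x$ is a martingale with increments bounded by $C\omega\|Z_{x-1}\|$. Stop it when $\|Z_x-1\|$ first exceeds a small multiple of $\eta$, and apply Azuma's inequality to each entry. This yields, for $N$ large,
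\[
\bP_k(A_k^c)\le8\exp\Big(-\frac{\eta^2}{CN\omega^2}\Big)\le8\exp\Big(-\frac{\eta^2(\log N)^{2\alpha}}{4C}\Big).
\]
The bound is summable over the powers of $2$. Therefore, almost surely,
\begin{equation}\label{badpart}
\av_{k\in\mathcal I}L_k\mathbf 1_{A_k^c}\to0 .
\end{equation}

\paragraph{Step 2: Removing the tilt.}
Rio's inequality \cite[Proposition 2.1]{Rio} states that $\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2$ if $q>2$ and $\bE(V|U)=0$. By induction on the number of variables, it gives the hypercontractive bound
\[
\Big\|\sum_Bc_B\prod_{x\in B}\xi_x\Big\|_q^2\le\sum_BC_q^{|B|}c_B^2,\qquad C_q=(q-1)\|\xi_1\|_q^2,
\]
where $B$ ranges over subsets of $\{1,\dots,N\}$. For $N$ large, $\cE_n$ has relative measure at least $\eta/2$ in $\mathcal I$. Hence
\[
\Big\|\av_{k\in\cE_n}L_k-1\Big\|_q^2\le\av_{k,k'\in\cE_n}\Big[\prod_x(1+C_q\lambda_x^k\lambda_x^{k'})-1\Big]\le\frac4{\eta^2}\av_{k,k'\in\mathcal I}\Big[\exp\Big(C_q\Big|\sum_x\lambda_x^k\lambda_x^{k'}\Big|\Big)-1\Big].
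\]
Summation by parts shows that
\[
\Big|\sum_x\lambda_x^k\lambda_x^{k'}\Big|\le C(\log N)^{2\alpha}\min\Big\{1,\frac1{N|k-k'|}\Big\}.
\]
The pairs with $|k-k'|\le N^{-3/4}$ have relative measure $N^{-1/4+o(1)}$, and on them the integrand is at most $N^{o(1)}$ because $2\alpha<1$. On the other pairs it is at most $N^{-1/4+o(1)}$. So the squared norm is at most $N^{-1/5}$ for $N$ large. Taking $q=30$, we get
\[
\bP\Big(\av_{k\in\cE_n}L_k<\frac12\Big)\le2^{30}N^{-3}.
\]
By a union bound over $n$ and the Borel--Cantelli lemma, all these averages are eventually at least $1/2$. With \eqref{badpart}, this gives $\av_{k\in\cE_n}L_k\mathbf 1_{A_k}>0$, which proves \eqref{goodk}.

\paragraph{Step 3: Smooth media.}
Let $\sH$ be smooth, with $\det\sH=1$ and $\sH(0)=1$. Put $G=R(\phi(y))\sH^{1/2}$, where $\phi(0)=0$ and $\phi'$ cancels the antisymmetric part of $(\sH^{1/2})'\sH^{-1/2}$. Then $G^\top G=\sH$, and $G'G^{-1}$ is symmetric and traceless. Extend $G$ by a constant beyond $y=1$, and let $\phi_0$ be the angle of $G(1)e_1$.

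Apply \eqref{goodk} to the paths $G(\cdot/s)$, for rational $s\in[\frac12,1]$ and rational $\eta$. For given $n$, choose $s$ close to $n/N$ in a finite net, and then let the mesh and $\eta$ tend slowly to zero. We obtain $k_n\in\mathcal I$ such that, at $\omega_n=\omega(k_n)$,
\[
\max_{x\le n}\|\sT_x-R(k_nx)G(x/n)\|\to0,\qquad(\sT_n)_{21}\to0 .
\]
Consequently $\sH_x=\sH(x/n)+\xi_x\ba_x\ba_x^\top+o(1)$. The vectors $\ba_x$ are bounded and $\ba_{x+1}-\ba_x=O(\omega_n)$. Splitting into blocks of fixed length $\ell$, the law of large numbers gives
\[
\limsup_n\Big\|\frac1n\sum_{x\le ny}\xi_x\ba_x\ba_x^\top\Big\|\le C\,\bE\Big|\frac1\ell\sum_{x\le\ell}\xi_x\Big|,
\]
which tends to zero as $\ell\to\infty$. Thus \eqref{realize} holds, with $\max_x\|\sT_x\|^2\le\sup\|\sH\|+o(1)$.

\paragraph{Step 4: All media.}
Almost surely, Step 3 applies to all rational $\alpha$ and to a countable, uniformly dense family of such smooth media. By a diagonal argument, it suffices to show that any medium of speed at most $1$ is a weak-$*$ limit of a bounded sequence of such smooth media.

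The set of positive matrices with determinant at least $1$ is convex, so local averaging reduces the problem to step functions. A matrix $\sH$ in this set is the mean of the two matrices $\sH^{1/2}\diag(1\pm\tau,1\mp\tau)\sH^{1/2}$, where $(1-\tau^2)\det\sH=1$. Both have determinant $1$ and are bounded by $2\sH$. We alternate rapidly between them. Finally we smooth out the jumps, and connect to the identity at $y=0$, on a set of small measure. This is possible because the positive matrices with determinant $1$ and norm at most $C$ form a set that is connected by the paths $\tau\mapsto\sH^\tau$.
\end{proof}

\subsection{Evolution of $r$, $p$ and $e$}

\begin{proof}[Proof of Theorem \ref{thmlimits}]
Call $u\in\cU$ \emph{finite} if it is a finite combination of eigenmodes of the flow $u(t)$.

(i) Along a subsequence, $\eps_n[z_n]$ converges to a path $\fe$, and there is $u\in\cU$ such that $\frac1n\la\iota_n\varphi,z_n\ra\to\la\varphi,u\ra$ for all continuous pairs $\varphi$. For finite $\varphi$, Lemma~\ref{lemrealize} gives, uniformly in $t$,
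\[
\frac1n\la\iota_n\varphi,z_n(nt)\ra=\frac1n\la\iota_n\varphi(-t),z_n\ra+o(1)\to\la\varphi,u(t)\ra .
\]
This extends to all continuous $\varphi$ by \eqref{isom} and density. So the first two fields converge to $u(t)$.

Let $u'$ be finite and $z_n'=z_n-\iota_nu'$. Expanding the square and using Lemma~\ref{lemrealize} again, we get
\[
\la f,\eps_n[z_n](t)-\eps_n[z_n'](t)\ra\to\la f,\eps^{u'}(t)\ra+\la fu'(t),u(t)-u'(t)\ra=\la f,\eps^u(t)-\eps^{u-u'}(t)\ra,
\]
uniformly in $t$. By Proposition~\ref{propupper}(a), $\fe-\eps^u+\eps^{u-u'}\in\cK$. Letting $u'\to u$ gives $\fe-\eps^u\in\cK$.

(ii) By a diagonal argument, we may assume that $u$ is finite and that $\eps$ is a finite sum of energy paths of waves $w^j$, each a finite combination of eigenfunctions in a medium $\sH^j$. By Proposition~\ref{proplower}, we can realize the $\sH^j$ at frequencies $\omega_n^j$ with distinct exponents $\alpha_j$. Let $\psi^j$ be the vectors given by Lemma~\ref{lemrealize}. By that lemma and \eqref{isom}, $\eps_n[\psi^j]$ converges to the energy path of $w^j$. Set
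\[
z_n=\iota_nu+\frac1{\sqrt2}\sum_j\big(\psi^j+\overline{\psi^j}\big),
\]
where the conjugation acts on $(p,r)$. The vector $\overline{\psi^j}$ has the same energy path as $\psi^j$, and frequency $-\omega_n^j$.

Any two of the frequencies $0,\pm\omega_n^j$ differ by much more than $1/n$. Suppose that $\psi,\psi'$ have norm $O(\sqrt n)$, and that $(\Omega-\omega)\psi$ and $(\Omega-\omega')\psi'$ have norm $O(n^{-1/2})$. For Lipschitz $f$, \eqref{comm} gives
\[
(\omega-\omega')\la\psi(nt),f\psi'(nt)\ra=\la\psi(nt),[\Omega,f]\psi'(nt)\ra+O(1)=O(1).
\]
So all cross terms in the energy are $o(n)$, uniformly in $t$. Taking $f=1$ and $\psi$ within $o(\sqrt n)$ of $\iota_n\varphi$, with $\varphi$ finite, shows that the $\psi^j$ do not contribute to the first two fields. Hence $X_n[z_n]\to X^u+\eps$.
\end{proof}

\subsection{Large deviations}\label{sec:LD}

The next lemma uses only that $\ff$ is positive, continuous and strictly decreasing, with $\ff(0^+)=\infty$. Under these conditions $\Phi(b,\cdot)$ is convex and vanishes only at $\ff(b)$. It is infinite below $\ff(\infty)$, and
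\begin{equation}\label{legendre}
\Phi(b,\ff(b'))=(b-b')\ff(b')-\Psi(b')+\Psi(b).
\end{equation}

\begin{lemma}\label{lemI}
The function $I$ is convex, has compact level sets, and vanishes only at $X^*$. For open $O\subset\cX$, the infimum of $I$ over $O$ can be computed with profiles $\theta=\ff(b)$, where $b$ is continuous and positive.
\end{lemma}

\begin{proof}
Let $u=\lambda u_1+(1-\lambda)u_2$ and $\eps'=\lambda(1-\lambda)\eps^{u_1-u_2}\in\cK$. Then
\[
\lambda X^{u_1}+(1-\lambda)X^{u_2}=X^u+\eps',\qquad\lambda\cA_{\rm m}(u_1)+(1-\lambda)\cA_{\rm m}(u_2)=\cA_{\rm m}(u)+\la\beta,\eps'(0)\ra .
\]
Convexity follows.

Let $\cA(u_j,\theta_j,\eps_j)$ be bounded. Since $\Phi(\beta,\theta)\ge\beta\theta/2-C$, along a subsequence we have $u_j\rightharpoonup u$, $\eps^{u_j-u}\to\eps'\in\cK$, $\eps_j\to\eps\in\cK$, and $\theta_jdy\rightharpoonup\theta\,dy+\theta_s$ with $\theta_s$ singular. Expanding the squares gives $X^{u_j}\to X^u+\eps'$ and $\cA_{\rm m}(u_j)\to\cA_{\rm m}(u)+\la\beta,\eps'(0)\ra$. For continuous $b>0$, \eqref{Phi} gives
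\[
\liminf_j\int\Phi(\beta,\theta_j)\ge\la\beta-b,\theta\,dy+\theta_s\ra-\int\big(\Psi(b)-\Psi(\beta)\big).
\]
By Lusin's theorem, this extends to Borel functions $b$ bounded away from $0$ and $\infty$. Optimizing in $b$ gives the lower bound $\int\Phi(\beta,\theta)+\la\beta,\theta_s\ra$. The limit path is thus represented by $(u,\theta,\eps+\eps'+\theta_s)$, whose action is at most $\liminf_j\cA(u_j,\theta_j,\eps_j)$. So the level sets are compact and the infimum in \eqref{I} is attained. This identifies the zero of $I$.

For the last assertion, truncate $\theta$ to the interval $[\ff(M),\ff(1/M)]$. For $M$ large this does not increase the action, and the truncation converges to $\theta$ in $L^1$. Then approximate $\ff^{-1}(\theta)$ almost everywhere by continuous functions with values in $[1/M,M]$.
\end{proof}

For a test functional \eqref{test}, put $h=\sum_jh_j$. Then $nQ(X_n[z])=\frac12z\cdot Fz+l\cdot z$, where
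\[
F=\sum_je^{-int_j\Omega}h_je^{int_j\Omega},\qquad l=\sum_je^{-int_j\Omega}\iota_n(f_j,\bar mg_j).
\]
The matrix $F$ is real, symmetric and bounded, and $|l|=O(\sqrt n)$. By Proposition~\ref{propupper}(b),
\begin{equation}\label{Fh}
\|\Omega(F-h)\|\to0,\qquad\|F-h\|^2_{\rm HS}=o(n).
\end{equation}
Expanding \eqref{An} shows that
\begin{equation}\label{cost}
X_n[z_n]\to X^u+\eps\quad\Longrightarrow\quad\tfrac1n\cA_n(z_n)\to\cA_{\rm m}(u)+\la\beta,\eps(0)\ra .
\end{equation}

Let $I^*(Q)=\sup_X\{Q(X)-I(X)\}$. Call $Q$ \emph{admissible} if, for some $\delta>0$,
\[
\la\beta,\eps(0)\ra-Q(0,0,\eps)\ge\delta|\eps|\qquad\text{for all }\eps\in\cK .
\]
Testing on constant paths, and using Proposition~\ref{propupper}(a), we see that in this case
\begin{equation}\label{positive}
\beta-h\ge\delta,\qquad\beta-F\ge\delta/2\quad\text{for }n\text{ large}.
\end{equation}
If $I^*(Q)<\infty$, the defining inequality holds with $\delta=0$, because $\cK$ is a cone. Then, for $0<\lambda<1$,
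\begin{equation}\label{scaling}
\lambda Q\text{ is admissible and }I^*(\lambda Q)\le\lambda I^*(Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]\leavevmode
\paragraph{Step 1: Laplace transform.}
Let $Q$ be admissible. We claim that
\begin{equation}\label{laplace}
\log\big\la e^{nQ(X_n)}\big\ra_{\rho_n}=n\int_0^1\big(\Psi(\beta-h)-\Psi(\beta)\big)dy+\max_z\big\{nQ(X_n[z])-\cA_n(z)\big\}+o(n).
\end{equation}
Indeed, Gaussian integration gives the maximum plus $-\frac12\log\det(1-\beta^{-1/2}F\beta^{-1/2})$. By \eqref{Fh} and \eqref{positive}, replacing $F$ by $h$ in this term changes it by at most $C\sqrt n\,\|F-h\|_{\rm HS}=o(n)$.

By \eqref{positive}, the maximizer satisfies $|z_n|^2=O(n)$. Along a subsequence, $X_n[z_n]\to X^u+\eps$ by Theorem~\ref{thmlimits}(i). Let $\theta=\ff(\beta-h)$. By \eqref{legendre} and \eqref{cost}, the right-hand side of \eqref{laplace}, divided by $n$, tends to $Q(X^u+\theta\,dy+\eps)-\cA(u,\theta,\eps)$. Hence
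\begin{equation}\label{laplace2}
\limsup_n\frac1n\log\big\la e^{nQ(X_n)}\big\ra_{\rho_n}\le I^*(Q).
\end{equation}

\paragraph{Step 2: Upper bound.}
By Theorem~\ref{thmlimits}(i), the set $\{X_n[z]:n\ge2,\ |z|^2\le Mn\}$ is relatively compact. Small multiples of the total energy are admissible, so \eqref{laplace2} gives exponential tightness.

The Chebyshev upper bound on compact sets \cite[Theorem 4.5.3]{DZ} holds with the Legendre transform of the left-hand side of \eqref{laplace2}. By \eqref{scaling}, this transform is at least $\sup_Q\{Q(X)-I^*(Q)\}$. By Lemma~\ref{lemI}, $I$ is convex and lower semicontinuous for the topology generated by the test functionals. So this supremum equals $I(X)$, by the Fenchel--Moreau theorem.

\paragraph{Step 3: Lower bound.}
Let $X=X^u+\ff(b)\,dy+\eps$ with $b$ continuous and positive. Take $z_n$ from Theorem~\ref{thmlimits}(ii). Let $\sigma_n$ be the Gaussian measure with mean $z_n$ and covariance $b^{-1}$. Under $\sigma_n$, every $Q(X_n)$ has variance $O(1/n)$. Its mean is $Q(X_n[z_n])+\frac1{2n}\tr(Fb^{-1})$, which tends to $Q(X)$ by \eqref{Fh}.

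With $\sigma_n$-probability tending to one, $X_n$ lies in a fixed compact set, on which the test functionals generate the topology. Thus $\sigma_n(X_n\in O)\to1$ for every open $O\ni X$. By \eqref{cost} and the formula for the relative entropy of two Gaussian measures, $\frac1n\Ent(\sigma_n|\rho_n)\to\cA(u,\ff(b),\eps)$. The entropy inequality
\begin{equation}\label{entropy}
\log\rho_n(E)\ge-\frac{\Ent(\sigma_n|\rho_n)+\log2}{\sigma_n(E)}
\end{equation}
and Lemma~\ref{lemI} give the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconc}]
The event defines a closed set that does not contain $X^*$, so $I$ has a positive infimum on it. The supremum is at most $C(1+|z|^2/n)$, whose moments are bounded uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfixed}]
In view of \eqref{I}, it suffices to show that, for every positive measure $\mu$,
\[
\min\{\la\beta,\eps(0)\ra:\ \eps\in\cK,\ \eps(t)=\mu\}=\la\beta_t,\mu\ra .
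\]
Extend $\beta$ by constants outside $[0,1]$, and define $\beta_\tau$ on $\bR$ as in \eqref{betat} with $y'\in\bR$; this does not change it on $[0,1]$. Then $\beta_{\tau'}(y')\le\beta_\tau(y)$ whenever $|y-y'|\le c(\tau'-\tau)$. Mollification in $(y,\tau)$ preserves this property, and gives smooth functions with $\partial_\tau f+c|\partial_yf|\le0$. So \eqref{speed} yields $\la\beta_t,\eps(t)\ra\le\la\beta,\eps(0)\ra$.

Conversely, let $y,y'\in(0,1)$ and $0<c':=|y-y'|/t\le c$. In the constant scalar medium $\sH=1/c'$, a narrow packet directed along an eigenvector of $iJ$ travels rigidly from $y'$ to $y$ in time $t$. By compactness, for all $y,y'\in[0,1]$ with $|y-y'|\le ct$, there is $\eps\in\cK$ with $\eps(0)=\delta_{y'}$ and $\eps(t)=\delta_y$. Choose $y'$ with $\beta(y')=\beta_t(y)$, take positive combinations, and pass to the limit.
\end{proof}

\section{Quantum case}\label{sec:Q}

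\subsection{Model and Results}\label{sec:Qmodel}

We use the representation of \cite{H,HH}. On $L^2(\bR^{n-1})$, the operator $r_x$ multiplies by the $x$-th variable and $p_x=-i(\partial_{x-1}-\partial_x)$, with $\partial_0=\partial_n=0$. The total momentum vanishes. Accordingly, we assume $\int\bar p=0$, and we replace $\cU$ by its subspace $\{\int\fp=0\}$.

The vector $\hat z$ of the operators $p_x/\sqrt{m_x}$ and $r_x$ takes values in $V_n=\{z:\sum_xp_x=0\}$, the orthogonal complement of $\ker\Omega$. It satisfies
\[
[\hat z_a,\hat z_b]=-\Omega_{ab},\qquad\hat z(t)=e^{it\Omega}\hat z .
\]
The local Gibbs state is $\varrho_n=e^{-\cA_n(\hat z)}/\Tr e^{-\cA_n(\hat z)}$. For a test functional $Q$, the observable
\[
\hat Q_n=\frac1n\Big(\frac12\hat z\cdot F\hat z+l\cdot\hat z\Big)
\]
is obtained by inserting the Heisenberg fields in \eqref{test}. It is essentially self-adjoint on the Schwartz space, which its unitary group preserves \cite{Fol}. Its law is $\sP_n(G)=\Tr(\varrho_n\mathbf 1_G(\hat Q_n))$.

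Away from the boundary, the diagonal entries of $\Omega^k$ are bounded local functions of the masses. By the law of large numbers, there is a symmetric probability measure $\nu$, the density of states, such that almost surely
\begin{equation}\label{dos}
\frac1{2n}\tr\big(g\,\varphi(\Omega)\big)\to\int_0^1g\,dy\int\varphi\,d\nu\qquad\text{for all continuous }g,\varphi .
\end{equation}
The thermal energy per site is now
\begin{equation}\label{fQ}
\ff(b)=\int\frac\omega2\coth\Big(\frac{b\omega}2\Big)\nu(d\omega).
\end{equation}
Define $\Psi,\Phi,I$ and $X^*$ as in Section~\ref{sec:Cmodel}, with this function $\ff$ and the same cone $\cK$. Lemma~\ref{lemI} and the formula of Corollary~\ref{corfixed} remain valid, with the same proofs. The condensation threshold becomes $\ff(\beta-\beta_t)$.

\begin{theorem}\label{thmQ}
Almost surely, for all profiles and every test functional $Q$, the laws $\sP_n$ satisfy a large deviation principle on $\bR$ at speed $n$, with the convex good rate function
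\[
I_Q(a)=\inf\{I(X):\ Q(X)=a\}.
\]
In particular, $\sP_n(\{a:|a-Q(X^*)|\ge\delta\})$ decays exponentially for every $\delta>0$, and all moments of $\hat Q_n-Q(X^*)$ tend to zero.
\end{theorem}

\subsection{Local Gibbs state}

Let $\Pi$ be the orthogonal projection on $V_n$, and let $\sB=\Pi\beta\Pi$ and $\sF=\Pi F\Pi$. Let $z^0$ minimize $\cA_n$ on $V_n$. Since $\int\bar p=0$, we have $z^0=\iota_n\bar u+o(\sqrt n)$ and $\cA_n(z^0)=o(n)$. On $V_n$,
\[
\cA_n(z)=\cA_n(z^0)+\tfrac12(z-z^0)\cdot\sB(z-z^0).
\]
Write $\tilde z=\hat z-z^0$ and $\tilde l=\Pi(Fz^0+l)$. Then
\[
n\hat Q_n=nQ(X_n[z^0])+q,\qquad q=\tfrac12\tilde z\cdot\sF\tilde z+\tilde l\cdot\tilde z .
\]
For every continuous pair $\varphi$ we have $|\Omega\iota_n\varphi|=o(\sqrt n)$. With \eqref{comm}, this gives $|\Omega\tilde l|=o(\sqrt n)$.

The following is a form of the classical formulas for products of exponentials of quadratic operators \cite{BB}. We include its proof. Inverses are taken on the complexification of $V_n$.

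\begin{lemma}\label{lemmehler}
Let $M(\lambda)=\Tr(\varrho_ne^{\lambda q})$ and
\[
\sK(\lambda)=\int_0^1e^{\tau\lambda\sF\Omega}(\sB-\lambda\sF)e^{-\tau\Omega\sB}d\tau,\qquad\mu(\lambda)=\sK(\lambda)^{-1}\int_0^\lambda e^{\tau\sF\Omega}\,\tilde l\,d\tau .
\]
Then $\la\tilde z_b\tilde z_a\ra_{\varrho_n}=(\sK(0)^{-1})_{ab}$. If $\sK$ is invertible on $[0,1]$, then $M$ is finite there and
\begin{equation}\label{mehler}
(\log M)'=\tfrac12\tr(\sF\sK^{-1})+\tfrac12\mu\cdot\sF\mu+\tilde l\cdot\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(x)=\int_0^1e^{-\tau x}d\tau$, which is positive on $\bR$. The matrix $\sK(0)=\sB\gamma(\Omega\sB)$ is invertible, since $\Omega\sB$ is similar to a Hermitian matrix.

Take $\lambda$ small and imaginary, and set $\la Y\ra_\lambda=\Tr(\varrho_ne^{\lambda q}Y)/M(\lambda)$ for polynomials $Y$ in $\tilde z$. As $\varrho_n$ has a Schwartz kernel, these traces are well defined and cyclic. We have $[q,\tilde z]=\Omega(\sF\tilde z+\tilde l)$ and $\varrho_n\tilde z=(e^{-\Omega\sB}\tilde z)\varrho_n$. Therefore
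\[
\la\tilde zY\ra_\lambda=\mathsf E\la Y\tilde z\ra_\lambda+\Omega\Big(\int_0^\lambda e^{\tau\sF\Omega}\,\tilde l\,d\tau\Big)\la Y\ra_\lambda,\qquad\mathsf E=e^{\lambda\Omega\sF}e^{-\Omega\sB}.
\]
Differentiating $e^{\tau\lambda\Omega\sF}e^{-\tau\Omega\sB}$ in $\tau$ shows that $1-\mathsf E=\Omega\sK$, and $\Omega$ is invertible on $V_n$. The choice $Y=1$ thus gives $\la\tilde z\ra_\lambda=\mu$.

Let $\Gamma_{ab}=\la\tilde z_a\tilde z_b\ra_\lambda-\mu_a\mu_b$. The choice $Y=\tilde z_b-\mu_b$ gives $\Gamma=\mathsf E\Gamma^\top$, while the commutation relations give $\Gamma^\top-\Gamma=\Omega$. Hence $\Gamma^\top=\sK^{-1}$. Since $M'/M=\la q\ra_\lambda$, this proves \eqref{mehler} for small imaginary $\lambda$.

If $\sK$ is invertible on $[0,1]$, then \eqref{mehler} continues $M$ analytically to a neighborhood of that segment. For a characteristic function that is analytic near the origin, the Laplace transform converges up to the first singularity on the real $\lambda$-axis \cite[Theorem 7.1.1]{Luk}. This proves the lemma.
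\end{proof}

\begin{lemma}\label{lemQlaplace}
For every test functional $Q$,
\begin{equation}\label{Qmean}
\frac1{2n}\la\tilde z\cdot\sF\tilde z\ra_{\varrho_n}\to\int_0^1h\,\ff(\beta)\,dy,
\end{equation}
and the covariance matrix of $\varrho_n$ is bounded uniformly in $n$. If $Q$ is admissible, then \eqref{laplace} holds for $\la e^{n\hat Q_n}\ra_{\varrho_n}$, with the maximum taken over $V_n$.
\end{lemma}

\begin{proof}
Take $\lambda\in[0,1]$ if $Q$ is admissible, and $\lambda=0$ otherwise. By \eqref{positive}, both $W=\beta-\lambda h$ and the restriction of $\sB-\lambda\sF$ to $V_n$ are bounded below by a positive constant. Write $\approx$ for equality up to a matrix whose norm tends to zero, uniformly in $\lambda,\tau\in[0,1]$.

By \eqref{comm}, the matrices $\Omega,\beta,h$ commute up to $\approx$. We also have $\Omega\Pi=\Pi\Omega=\Omega$. With \eqref{Fh}, this gives $\sF\Omega\approx h\Omega$ and $\Omega\sB\approx\Omega\beta$, and
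\[
\sB-\lambda\sF=W+D,\qquad\Omega D\approx0\approx D\Omega,\qquad\|D\|^2_{\rm HS}=o(n).
\]
So $h\Omega$ commutes with $W+D$ up to $\approx$, and $e^{\tau\lambda h\Omega}e^{-\tau\Omega\beta}\approx e^{-\tau\Omega W}$. We conclude that
\begin{equation}\label{Kapprox}
\sK(\lambda)\approx(\sB-\lambda\sF)\,\gamma(\Omega W).
\end{equation}
The matrix $\Omega W$ is conjugate, through $W^{1/2}$, to a bounded Hermitian matrix. Hence $\gamma(\Omega W)$, which preserves the complexification of $V_n$, has a bounded inverse. So does $\sK(\lambda)$ for $n$ large. In particular the covariance is bounded.

By \eqref{Kapprox} and the Hilbert--Schmidt bounds,
\[
\tr(\sF\sK^{-1})=\tr\big(h\,\gamma(\Omega W)^{-1}W^{-1}\big)+o(n).
\]
Approximate $1/\gamma$ by polynomials, and use $(\Omega W)^k\approx W^k\Omega^k$ and \eqref{dos}. Since $\nu$ is symmetric, we get
\[
\frac1{2n}\tr(\sF\sK^{-1})\to\int_0^1h\int\frac{\omega}{1-e^{-\omega W}}\,\nu(d\omega)\,dy=\int_0^1h\,\ff(\beta-\lambda h)\,dy .
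\]
At $\lambda=0$ this is \eqref{Qmean}. The limit is the $\lambda$-derivative of $\int\Psi(\beta-\lambda h)$.

Next, $|\Omega\tilde l|=o(\sqrt n)$, and $\Omega$ commutes with $\sB-\lambda\sF$ up to $\approx$. So \eqref{Kapprox} gives
\[
\mu=\lambda(\sB-\lambda\sF)^{-1}\tilde l+o(\sqrt n).
\]
The leading term is the maximizer of $\lambda q(z)-\frac12z\cdot\sB z$ on $V_n$. The last two terms of \eqref{mehler} are therefore, up to $o(n)$, the $\lambda$-derivative of this maximum. Integrating \eqref{mehler} over $[0,1]$, by dominated convergence, gives \eqref{laplace}.
\end{proof}

\subsection{Large deviations}

\begin{proof}[Proof of Theorem \ref{thmQ}]
By Lemma~\ref{lemI}, $I_Q$ is convex and good, and vanishes only at $Q(X^*)$. Its Legendre transform is $\lambda\mapsto I^*(\lambda Q)$.

\paragraph{Step 1: Upper bound.}
By Lemma~\ref{lemQlaplace}, the argument leading from \eqref{laplace} to \eqref{laplace2} applies again. The limit of the maximizers satisfies $\int\fp=0$, because they lie in $V_n$. Chebyshev's inequality and \eqref{scaling} then give the upper bound. As $\pm\lambda Q$ is admissible for small $\lambda$, we also get exponential tightness and bounds on all moments, uniformly in $n$.

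\paragraph{Step 2: Lower bound.}
Let $X=X^u+\ff(b)\,dy+\eps$, with $b$ continuous and positive, and take $z_n$ from Theorem~\ref{thmlimits}(ii). Its total momentum is $o(n)$, so projecting $z_n$ on $V_n$ does not change the limit. Let $\sigma_n$ be the density matrix proportional to $\exp(-\frac12(\hat z-z_n)\cdot b(\hat z-z_n))$.

By \eqref{Qmean} for the profile $b$, we have $\la\hat Q_n\ra_{\sigma_n}\to Q(X)$. By Wick's rule and the bound on the covariance, the variance of $\hat Q_n$ is at most $Cn^{-2}(\|F\|_{\rm HS}^2+|Fz_n+l|^2)=O(1/n)$.

Let $Z(b)=\Tr e^{-\hat z\cdot b\hat z/2}$. A shift of $\hat z$ by an element of $V_n$ is unitarily implemented, so it does not change this trace. Differentiating $\log Z$ along the segment from $b$ to $\beta$ and using \eqref{Qmean}, we find
\[
\frac1n\log\frac{Z(\beta)}{Z(b)}\to\int_0^1\big(\Psi(\beta)-\Psi(b)\big)dy .
\]
The quantum relative entropy is
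\[
\Ent(\sigma_n|\varrho_n)=\cA_n(z_n)-\cA_n(z^0)+\tfrac12\big\la(\hat z-z_n)\cdot(\beta-b)(\hat z-z_n)\big\ra_{\sigma_n}+\log\frac{Z(\beta)}{Z(b)} .
\]
By \eqref{cost}, \eqref{Qmean} and \eqref{legendre}, it equals $n\cA(u,\ff(b),\eps)+o(n)$. Relative entropy does not increase under a measurement \cite{Lin}, so \eqref{entropy} holds for the spectral projections of $\hat Q_n$. Apply it to an open interval around $Q(X)$, and conclude with Lemma~\ref{lemI}.
\end{proof}

\begin{rem}
Theorem 3.1 of \cite{HH} also covers possibly pure states, which are constrained only through their first four moments. Such hypotheses do not determine large deviations. However, \eqref{Fh} extends the second moment limit for these states to every mass law considered here.

Precisely, let $\tilde z=\hat z-\la\hat z\ra$. Assume that $\la\hat z\ra=\iota_n\bar u+o(\sqrt n)$, and that $\frac1{2n}\la\tilde z\cdot f\tilde z\ra\to\int f\theta$ for continuous $f$. Ordering the coordinates along the chain, assume also that, for a summable sequence $k$,
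\[
|\la\tilde z_a\tilde z_b\ra|\le k_{a-b},\qquad|\la\tilde z_a\tilde z_b\tilde z_{a'}\tilde z_{b'}\ra-\la\tilde z_a\tilde z_b\ra\la\tilde z_{a'}\tilde z_{b'}\ra|\le k_{a-a'}k_{b-b'}+k_{a-b'}k_{b-a'} .
\]
By Schur's test the covariance is bounded, and the variance of $\hat Q_n$ is at most $Cn^{-2}(\|F\|^2_{\rm HS}+|F\la\hat z\ra+l|^2)=O(1/n)$. By Theorem~\ref{thmlimits}(i) and \eqref{isom}, $X_n[\la\hat z\ra]\to X^{\bar u}$. With \eqref{Fh}, the mean of $\hat Q_n$ tends to $Q(X^{\bar u}+\theta\,dy)$.
\end{rem}

\end{document}
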